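# Light-cone Time Dependent Solutions from Arbitrary Static Brane Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that a static brane solution remains a solution when the constant in its Green's function is replaced by a suitable function of light-cone time. We prove a general form of this statement in type IIB and eleven-dimensional supergravity. Take any analytic family of static solutions with non-compact transverse space. Its moduli can follow an arbitrary curve in light-cone time, once compensating wave fields are added, if and only if the charges are conserved and one energy balance condition holds. Neither supersymmetry nor a harmonic function ansatz is assumed. We show that the bare substitution always produces an incomplete null geodesic, whereas the general construction contains complete backgrounds. For supersymmetric families with a single three-form flux, charge conservation suffices and the solution can be chosen supersymmetric.

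## 1 Introduction

Backgrounds that depend on a null coordinate are among the few time dependent spacetimes in which string theory can be studied with some control. They may preserve supersymmetry, they can contain big bang singularities, and in some cases they have matrix or gauge theory duals [2,3]. It is therefore useful to know which brane configurations can be made to depend on light-cone time.

Sen Gupta [1] found a D-string in a Ramond–Ramond (RR) pp-wave with harmonic function linear in $x^+$, and obtained D3 and D1–D3 solutions from it by duality. The solutions preserve 1/8 of the supersymmetry and their backgrounds are singular. He proposed, without proof, that any static brane or bound state solution can be treated in the same way, by making the constant part of its Green's function time dependent. He also asked whether this always generates cosmological singularities.

The related results known to us all concern special seeds.

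- Linear dependence on worldvolume coordinates was studied for standard branes and their intersections in [4].
- Arbitrary null profiles were obtained for a single extremal brane in [5], and for orthogonal, spherically symmetric intersections in [6]. The latter is the closest earlier work.
- Exact waves are known for oscillating strings [7], for six-dimensional BPS geometries [8], for the volume modulus of warped Calabi–Yau compactifications [9], and recently for mass deformations of ABJM theory [10].
- The Garfinkle–Vachaspati method [11] applies to general seeds, but it changes only $g_{uu}$ and leaves the moduli fixed.
- Arbitrary curves of moduli have been treated for closed Ricci-flat manifolds, without fluxes or warping [12].

In this paper we treat arbitrary static seeds, with all fluxes and Chern–Simons couplings, and give a necessary and sufficient condition for a curve of moduli to be realised by an exact solution. That the equations become a hierarchy of linear problems is familiar from [7,8,11]. The new step is to solve that hierarchy globally on a general background and to find all the obstructions.

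In section 2 we prove the existence theorem and apply it to branes and bound states. Section 3 deals with singularities and section 4 with supersymmetry. We conclude in section 5. The appendix contains the curvature, the proof of an analytic lemma, and the eleven-dimensional case.

## 2 Brane solutions in light-cone time dependent backgrounds

We use type IIB supergravity in the Einstein frame, keeping the field strengths together with their duals as in [13]. Introduce the lists

$$
\begin{aligned}
F_a&=(F_1,F_3,F_5,F_7,F_9,H,H_7),\\
\sigma_a&=(+,-,+,-,+,+,+),\\
m_a&=(e^{2\phi},e^{\phi},1,e^{-\phi},e^{-2\phi},e^{-\phi},e^{\phi}).
\end{aligned}
$$

A bar on the index exchanges $F_n\leftrightarrow F_{10-n}$ and $H\leftrightarrow H_7$. With $\alpha\wedge\star\beta=\langle\alpha,\beta\rangle\,{\rm vol}$, the field equations (see e.g. [14]) are a scalar equation for the dilaton and

$$
dF_1=dH=0,\qquad dF_n=H\wedge F_{n-2}\quad(n=3,5,7,9),\qquad dH_7=F_3\wedge F_5-F_1\wedge F_7,\tag{1}
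$$

$$
\sigma_aF_{\bar a}=m_a\star F_a,\tag{2}
$$

$$
R_{MN}=\tfrac12\partial_M\phi\,\partial_N\phi+\tfrac14\sum_a m_a\langle\iota_MF_a,\iota_NF_a\rangle+\kappa\, g_{MN}.\tag{3}
$$

Here $\kappa$ is a scalar quadratic in the fluxes, whose form we shall not need.

Write (1) as $dF_a=\frac12\sum C_{abc}F_b\wedge F_c$ with $C_{abc}=-C_{acb}$. The constants obey the Jacobi identity, because (1) is consistent with $d^2=0$. Moreover $\sigma_aC_{\bar abc}$ is totally antisymmetric. Indeed, treating the $F_a$ as anticommuting symbols, (1) reads $\sigma_a\,dF_{\bar a}=\partial\mathcal W/\partial F_a$ with $\mathcal W=H(F_3F_5-F_1F_7)$.

**The ansatz.** We call a solution *static* if it has the Poincaré symmetry of $\mathbb R^{1,1}$:

$$
ds^2=2e^{2W}du\,dv+g_{ij}dy^idy^j,\qquad F_a=B_a+du\wedge dv\wedge E_a .
$$

The fields $\Phi=(W,g,\phi,B,E)$ live on a connected, oriented, non-compact eight-manifold $M$, from which any brane sources have been removed.

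Let $\Phi_s$ be a family of static solutions, real-analytic in $(s,y)$, with $s$ in an open box $\Lambda\subset\mathbb R^m$. Let $s(u)$ be any smooth curve in $\Lambda$, defined on an open interval $I$. A *lift* of this curve is a smooth solution on $I\times\mathbb R\times M$ of the form

$$
\begin{gathered}
ds^2=2e^{2W}du\,\theta+g_{ij}dy^idy^j,\qquad \theta=dv+A+\tfrac12K\,du,\\
F_a=B_a+du\wedge\theta\wedge E_a+du\wedge G_a,\qquad (W,g,\phi,B,E)=\Phi_{s(u)} .
\end{gathered}\tag{4}
$$

The unknowns are a function $K$, a one-form $A$ and even forms $G_a$ on $M$, all depending on $u$. From now on $d$, $*$ and $\nabla$ refer to $(M,g)$, a dot is $\partial_u$, and

$$
\mathcal F=dA,\qquad k_{ij}=\tfrac12\dot g_{ij},\qquad k=g^{ij}k_{ij}.
$$

Components are taken in the basis $(du,\theta,dy^i)$.

The ansatz is covariant under the boost $u\to\lambda u$, $v\to v/\lambda$. Under it $\partial_u$, $A$ and $G$ have weight one, $K$ has weight two, and $\Phi$ has weight zero. Nothing depends on $v$, so no ingredient has negative weight. Hence the field equations of negative weight hold identically. Those of weight zero are the static equations for $\Phi_{s(u)}$, and they hold by assumption. Only weights one and two remain.

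For lists of forms on $M$ of a definite parity $|Y|$, define

$$
(DY)_a=dY_a-\sum_{b,c}C_{abc}B_b\wedge Y_c,\qquad (Y|Y')=\sum_a\sigma_aY_a\wedge Y'_{\bar a}.
$$

The static part of (1) and the two properties of $C_{abc}$ give

$$
D^2=0,\qquad DE=0,\qquad D\dot B=0,\qquad d(Y|Y')=(DY|Y')+(-1)^{|Y|}(Y|DY').\tag{5}
$$

Also $(E|E)=0$, since the $E_a$ are odd forms and $\sigma_{\bar a}=\sigma_a$.

With ${\rm vol}=e^{2W}\theta\wedge du\wedge{\rm vol}_M$ we have

$$
\star B=-e^{2W}du\wedge\theta\wedge *B,\qquad \star(du\wedge\theta\wedge E)=e^{-2W}*E,\qquad \star(du\wedge G)=du\wedge *G .
$$

In particular, the static part of (2) contains $\sigma_aE_{\bar a}=-m_ae^{2W}*B_a$. The weight one parts of (1) and (2) are

$$
DG=\dot B-\mathcal F\wedge E,\tag{6}
$$

$$
\sigma_aG_{\bar a}=m_a*G_a .\tag{7}
$$

The Ricci components of positive weight are (see the appendix)

$$
R_{ui}=\tfrac12e^{-2W}\nabla^j(e^{4W}\mathcal F_{ij})+P_i,\qquad P_i=\nabla^jk_{ij}-\partial_ik+k\,\partial_iW-\partial_i\dot W,\tag{8}
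$$

$$
R_{uu}=\nabla^i\big[e^{2W}(\dot A_i-\tfrac12\partial_iK)\big]+\tfrac14e^{4W}\mathcal F_{ij}\mathcal F^{ij}-\dot k+2\dot Wk-k_{ij}k^{ij}.\tag{9}
$$

The flux term in the $ui$ component of (3) is $\frac14V_i$, where

$$
V_i=\sum_am_a\big(\langle G_a,\iota_iB_a\rangle-e^{-2W}\langle E_a,\iota_iG_a\rangle\big).
$$

Using the duality relations,

$$
*V=\sum_am_a\big(G_a\wedge *B_a-e^{-2W}E_a\wedge *G_a\big)=-2e^{-2W}(E|G).
$$

For a two-form $X$ one has $*(\nabla^jX_{ij}dy^i)=d*X$. The $ui$ equation therefore becomes

$$
dT+(E|G)=S,\qquad S\equiv-e^{2W}*(2P-\dot\phi\,d\phi),\tag{10}
$$

$$
T=e^{4W}*\mathcal F .\tag{11}
$$

The seven-form $S$ is determined by the curve of static solutions alone. The only equation of weight two is

$$
R_{uu}=\tfrac12\dot\phi^2+\tfrac14\sum_am_a|G_a|^2 .\tag{12}
$$

**The existence theorem.** We can now state the main result.

**Theorem 1.** *The curve $s(u)$ has a lift if and only if there is a smooth list $G^0(u,y)$ such that*

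$$
\text{(C1)}\quad DG^0=\dot B,\qquad\qquad \text{(C2)}\quad S-(E|G^0)\ \text{ is exact on }M\text{ for every }u .
$$

*The seven-form in* (C2) *is closed whenever* (C1) *holds.*

The proof uses a version with parameters of a theorem of Malgrange [15], which we prove in the appendix.

**Lemma.** *Let $L$ be a second order linear operator with analytic coefficients on a vector bundle over $\Lambda\times M$. Suppose that $L$ differentiates only along $M$, and that its leading part is $-g_s^{ij}\partial_i\partial_j$ times the identity. Then $Lw=f$ has a smooth solution for every smooth $f$.*

The lemma also solves $L_{s(u)}w=f(u,y)$ along a curve that is merely smooth. One treats $u$ as an extra parameter on which $L$ does not depend, extends $f$ off the graph $s=s(u)$, solves, and restricts to the graph.

*Proof of Theorem 1.* Given a lift, put $G^0=G+A\wedge E$. Then (6) and $DE=0$ give (C1). Since $(E|E)=0$ we have $(E|G^0)=(E|G)$, so (10) gives (C2).

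Conversely, assume (C1) and (C2). Choose $T^0$, smooth in $u$, with $dT^0=S-(E|G^0)$. For any one-form $\alpha$, five-form $\beta$ and list of odd forms $c$, set

$$
A=\alpha,\qquad G=G^0+Dc-\alpha\wedge E,\qquad T=T^0+d\beta+(E|c).\tag{13}
$$

By (5), these fields satisfy (6) and (10) identically. It remains to choose $p=(\alpha,\beta,c)$ so that (7) and (11) hold.

Let $X=(\mathcal F,T,G)$ and define

$$
JX=(e^{-4W}*T,\ e^{4W}*\mathcal F,\ G'),\qquad G'_{\bar a}=\sigma_am_a*G_a .
$$

Since $**=1$ on even forms and $m_am_{\bar a}=1$, we have $J^2=1$. Equations (7) and (11) say that $(1-J)X=0$. By (13),

$$
X=X^0+dp+(\text{terms algebraic in }p),\qquad X^0=(0,T^0,G^0).
$$

Take $p=\delta\psi$ componentwise, where $\delta$ is the codifferential and $\psi$ is a list of the same type as $X$ with $J\psi=-\psi$. The equation becomes

$$
L\psi=-(1-J)X^0,
$$

and both sides lie in the $-1$ eigenbundle of $J$. Using $*\,d\delta\,*=\delta d$, and dropping terms with fewer than two derivatives of $\psi$,

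$$
L\psi\simeq d\delta\psi-Jd\delta\psi=d\delta\psi+Jd\delta J\psi\simeq(d\delta+\delta d)\psi .
$$

The coefficients of $L$ involve only $\Phi_s$, so the lemma gives a solution $\psi$. All equations of weight one now hold.

By (9), equation (12) has the form $\nabla^i(e^{2W}\partial_iK)=$ a known smooth function. The lemma solves this as well. As $K$ enters no other equation, we have a lift.

Finally, assume only (C1), and set $A=K=0$. The same argument, applied to $c$ alone, gives $G=G^0+Dc$ obeying (6) and (7). All matter equations then hold. Let $\mathcal E_{MN}$ be the difference of the two sides of (3). Its only components are $\mathcal E_{ui}$ and $\mathcal E_{uu}$, so it is traceless, and the contracted Bianchi identity makes it divergence free. The $u$ component of that identity is $\nabla^i(e^{2W}\mathcal E_{ui})=0$. But

$$
2e^{2W}*(\mathcal E_{ui}dy^i)=(E|G)-S=(E|G^0)-S-d(E|c),
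$$

so $S-(E|G^0)$ is closed. ∎

If the family is only smooth, the first step in the proof of the lemma still applies. Conditions (C1) and (C2) then give a lift over every relatively compact region of $M$.

**The conditions.** Read (C1) in the order $H,F_1,F_3,F_5,F_7,H_7$; the $F_9$ equation is empty. Each line has the form $dG^0_a=Y_a$, where $Y_a$ involves only earlier lines. By $D^2=0$ and $D\dot B=0$, the form $Y_a$ is closed. For example,

$$
dG^0_H=\dot B_H,\qquad dG^0_5=\dot B_5+B_H\wedge G^0_3-B_3\wedge G^0_H .
$$

So (C1) requires certain periods to vanish. These are the conservation laws of the Page charges. Condition (C2) is the corresponding balance law for light-cone energy, and it concerns only seven-cycles, such as those surrounding a string. We obtain:

**Corollary.** *If $M$ has no odd de Rham cohomology, every curve has a lift. In particular, every curve can be lifted locally. If $H^7(M)=0$, a curve has a lift exactly when* (C1) *holds.*

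The hypothesis $H^7(M)=0$ holds whenever $M=\mathbb R\times N$ with $N$ non-compact. This includes brane systems with a further common non-compact worldvolume direction. Taking $s$ to be the constant in a Green's function, at fixed charges, gives the light-cone form of the prescription of [1]. The profile is arbitrary, provided that $K$, $A$ and $G$ are allowed to adjust. Some adjustment is needed in general: for D1–D5, the source for $K$ contains the product of the time derivatives of the two harmonic functions [6].

Two examples show the range of the corollary.

1. Let $M$ be $\mathbb R^2$ times the complement in $\mathbb R^6$ of finitely many points or disjoint balls, and let $B_1=B_3=0$. The only odd cohomology is $H^5$. Taking $G^0_1=G^0_3=0$, a lift exists if the five-form flux through each five-sphere is constant. This covers multi-centre D3 and D1–D3 solutions with varying constants and moving centres. It applies equally to non-BPS boost invariant three-branes.

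2. Let $M=\mathbb R^2\times T^*S^3$ and $F_1=0$. The only odd cohomology is $H^3$, and a lift exists if the fluxes of $H$ and $F_3$ through $S^3$ are constant. Thus every modulus of a regular warped deformed conifold at fixed flux carries exact smooth waves of arbitrary profile. An example is the parameter of the Klebanov–Strassler baryonic branch [16], for which the smooth version of the theorem applies on any bounded region.

**The D-string.** Here the equations can be written out. Let the subscript $0$ refer to flat $\mathbb R^8$, let $Z(u,y)$ be harmonic in $y$, and let $\omega(u,y)$ be a closed self-dual four-form. Take

$$
ds^2=2Z^{-3/4}du\,\theta+Z^{1/4}dy^2,\qquad e^{2\phi}=Z,\qquad E_3=dZ^{-1},\qquad B_7=*_0dZ,
$$

$$
G_3=-Z^{-1}\mathcal F,\qquad G_5=\omega,\qquad G_7=*_0\mathcal F .\tag{14}
$$

One finds $2P-\dot\phi\,d\phi=-d\dot Z/Z$, so $S=Z^{-1}*_0d\dot Z$. Also $T=Z^{-1}*_0\mathcal F$ and $(E|G)=-dZ^{-1}\wedge *_0\mathcal F$. Equations (6) and (10) then reduce to the same condition, and together with (12) they give

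$$
d*_0\mathcal F=*_0d\dot Z,\qquad \Delta_0K=2\,\partial_i\dot A_i-2\ddot Z-\tfrac12|\omega|_0^2 .\tag{15}
$$

For $\omega=0$ these are the S-duals of the known oscillating string equations [7], which checks our signs. The first equation is solvable exactly when each string charge is constant. A simple class of solutions, with arbitrary $f(u)$ and $\omega(u)$, is

$$
Z=f(u)+\sum_\ell\frac{Q_\ell}{|y-y_\ell|^6},\qquad A=0,\qquad K=K_{ij}(u)y^iy^j,\qquad K_{ii}=-\ddot f-\tfrac14|\omega|_0^2 .\tag{16}
$$

The solution of [1] has $\omega=2\mu(dy^{12}+dy^{34})\wedge(dy^{56}+dy^{78})$ and $K=-\mu^2\sum_{i\le4}(y^i)^2$. Then $|\omega|_0^2=16\mu^2$, and (16) gives $\ddot f=0$. So the linear profile found there results from holding $K$ fixed.

## 3 Study of the backgrounds and their singularities

We now turn to the question of whether the prescription necessarily creates singularities. The answer depends on whether $K$ is allowed to adjust.

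**Theorem 2.** *Consider a lift with $A=0$. Suppose that at some point $y_0$, for all $u$,*

$$
\partial_iK=0,\qquad \nabla^i(e^{2W}\partial_iK)+\tfrac12\sum_am_a|G_a|^2\ge0 .\tag{17}
$$

*If $g$ or $\phi$ at $y_0$ depends on $u$, the null geodesic at $y=y_0$ transverse to the wave fronts is incomplete. If $\phi$ is unbounded at an incomplete end, the Ricci curvature along the geodesic is unbounded there.*

Condition (17) holds at every point for the bare substitution $K=0$. For the D-string of [1] it holds, with equality, on $y^1=\dots=y^4=0$.

*Proof.* The curve $y=y_0$, $dv=-\frac12K\,du$ is null. Because $\partial_iK=0$, it is a geodesic, with affine parameter given by $d\lambda=e^{2W}du$. Put $\Theta=e^{-2W}k$. Equations (9), (12) and (17) give the Raychaudhuri inequality

$$
\frac{d\Theta}{d\lambda}=e^{-4W}(\dot k-2\dot Wk)\le-e^{-4W}\big(k_{ij}k^{ij}+\tfrac12\dot\phi^2\big)\le-\frac{\Theta^2}{8}.
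$$

Wherever $\dot g$ or $\dot\phi$ is nonzero we have $d\Theta/d\lambda<0$. Hence $\Theta(\lambda_0)\neq0$ for some $\lambda_0$.

The inequality now forces $\Theta$ to diverge within affine distance $8/|\Theta(\lambda_0)|$. This happens to the future if $\Theta(\lambda_0)<0$, and to the past otherwise. Since $\Theta$ is finite on the solution, the geodesic ends within that distance.

Finally, (12) gives $R_{\lambda\lambda}\ge\frac12(d\phi/d\lambda)^2$. If $\phi$ is unbounded on a finite interval of $\lambda$, so is its derivative. ∎

Incompleteness alone can be a coordinate effect, as it is for flat space in Rosen coordinates. The last statement of the theorem excludes this when the dilaton diverges. For the background $Z\propto u$ of [1], we have $\lambda\propto u^{1/4}$ and $\phi=2\log\lambda+{\rm const}$. Thus $R_{\lambda\lambda}\ge2/\lambda^2$, which corrects the vanishing value reported there.

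The singularity can be avoided once $K$ adjusts, as is familiar for dilaton plane waves [3]. Take the background of (16), with all $Q_\ell=0$. Let $f$ be smooth and positive on $\mathbb R$, with $\int f^{-3/4}du$ divergent at both ends.

Along a geodesic, $p_v=f^{-3/4}du/d\lambda$ is conserved. If $p_v\ne0$, then $u(\lambda)$ exists for all $\lambda$, the $y^i$ obey linear equations with smooth coefficients, and $v$ follows by quadrature. If $p_v=0$, then $u$ is constant, $y$ is linear in $\lambda$, and $v$ is at most quadratic. These backgrounds are therefore geodesically complete.

## 4 Supersymmetry analysis

We pass to the string frame, with $\hat g=e^{\phi/2}g$ and $\hat W=W+\phi/4$, and use the supersymmetry variations of [17]. Take the coframe

$$
e^+=e^{2\hat W}du,\qquad e^-=\theta,\qquad e^a,
$$

with $e^a$ transported in $u$ without rotation. In this section $a,b$ label this transverse frame.

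Suppose that each $\Phi_s$ has a Killing spinor $\epsilon$ that is constant along $\mathbb R^{1,1}$ and obeys $\Gamma^+\epsilon=0$. Its vector bilinear is proportional to $|\epsilon|^2\partial_v$ and is Killing. So $|\epsilon|$ is constant on $M$, and we normalise it to one.

On passing to (4), the variations acquire extra terms of positive weight. In the dilatino variation, and in the $-$ and $a$ components of the gravitino variation, each such term ends in a factor $\Gamma^+$ and annihilates $\epsilon$. The same is true of the term containing $K$. Only the weight one part of the $+$ component survives. From the connection (21) it is

$$
\chi\equiv\partial_u\epsilon+\tfrac18\big(\pm G_{H\,ab}-e^{2\hat W}\mathcal F_{ab}\big)\gamma^{ab}\epsilon+(\text{terms linear in the RR forms }G_n)=0,\tag{18}
$$

where the sign distinguishes the two Majorana–Weyl spinors.

For backgrounds with only NS-NS flux, the local conditions for a null Killing spinor are given in [18]. We show that they can be solved globally along any curve of static solutions.

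**Theorem 3.** *Suppose that the RR fields of the family vanish. Suppose also that one of the two Majorana–Weyl parameters provides a Killing spinor as above, analytic in $(s,y)$. Then every curve satisfying* (C1) *has a supersymmetric lift. In particular,* (C2) *is automatic. By S-duality, the same holds for the dual families with only $F_3$ flux.*

*Proof.* Set the RR forms $G_n$ to zero, and use (13) for $A$, $G_H$ and $G_{H_7}$, so that (6) holds. We shall solve (7) and (18) together.

Regard $\epsilon$ as a real chiral spinor of $Spin(8)$, with real symmetric $\gamma_a$. Since $|\epsilon|=1$ and $\gamma^{ab}$ is antisymmetric, $\chi$ is orthogonal to $\epsilon$. Introduce a spinor $\zeta$ of the same chirality, also orthogonal to $\epsilon$. Put $c=\delta\psi$ as before, with only $H$ and $H_7$ components, and

$$
\alpha=\pm e^{-2\hat W}c_H+\alpha',\qquad \alpha'_a=4e^{-2W}\,\epsilon^T\gamma_a\gamma^b\hat\nabla_b\zeta .
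$$

The term $\alpha\wedge E$ in (13) contains only first derivatives of $\psi$ and $\zeta$. So the leading part of (7) is again the Laplacian of $\psi$. In (18), the second derivatives of $\psi$ cancel between $G_H$ and $\mathcal F$. The leading part of (18) is then $-\frac14e^{2\hat W}\gamma^{ab}\hat\nabla_a\alpha'_b\,\epsilon$.

The spinors $\gamma_b\epsilon$ form an orthonormal basis of the opposite chirality. Hence, for any covector $\xi$, with $\gamma(\xi)=\gamma^a\xi_a$,

$$
\gamma^{ab}\xi_a\big(\epsilon^T\gamma_b\gamma(\xi)\zeta\big)\epsilon=\gamma(\xi)^2\zeta-|\xi|^2_{\hat g}(\epsilon^T\zeta)\epsilon=|\xi|_{\hat g}^2\,\zeta .
$$

The leading part of (18) is therefore $-g^{ij}\partial_i\partial_j\zeta$. The lemma applies to the pair $(\psi,\zeta)$ and solves both equations.

We now have a Killing spinor, and all matter equations and Bianchi identities hold. Under these conditions the integrability condition of the gravitino equation is $\mathcal E_{MN}\Gamma^N\epsilon=0$ [19]. Take $M=+$. Since $\mathcal E_{+-}=0$ and $\Gamma^+\epsilon=0$, we get $\mathcal E_{+a}\gamma^a\epsilon=0$, and so $\mathcal E_{+a}=0$. This is equation (10).

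Finally we solve (12) for $K$, which does not affect (18). ∎

The theorem needs no explicit form of the static solution. It covers, for example, supersymmetric families of wrapped five-branes and of localised D1–D5 intersections.

For the D-strings (16), with at least one $Q_\ell\neq0$, we can also include the five-form. The static Killing spinors with $\Gamma^+\epsilon=0$ are $\epsilon_1=\pm\epsilon_2=\eta$, where $\eta$ is independent of $y$ and has eight real components. The five-form enters the gravitino variation antisymmetrically in the two spinors. So (18) becomes

$$
\dot\epsilon_1+b\,\gamma(\omega)\epsilon_2=0,\qquad \dot\epsilon_2-b\,\gamma(\omega)\epsilon_1=0,
$$

where $\gamma(\omega)=\frac1{4!}\omega_{abcd}\gamma^{abcd}$ and $b$ is a nowhere vanishing function. These are equivalent to

$$
\dot\eta=0,\qquad\gamma(\omega)\eta=0 .\tag{19}
$$

The map $\omega\mapsto\gamma(\omega)$ identifies self-dual four-forms with traceless symmetric $8\times8$ matrices. The number of Killing spinors with $\Gamma^+\epsilon=0$ is the dimension of the common kernel of these matrices for all $u$. It does not depend on $f$.

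This number is 8 when $\omega=0$. Otherwise it can take each value from 0 to 6, and no other, since a nonzero traceless symmetric matrix can have any rank from 2 to 8 but not rank 1. The flux of [1] has rank four, which gives the fraction 1/8 found there. The choice

$$
\omega=\mu(u)\,{\rm Re}\,(dz^1\wedge dz^2\wedge dz^3\wedge dz^4),\tag{20}
$$

with $z^j$ complex coordinates on $\mathbb R^8$, has rank two. It preserves 3/16 of the supersymmetry for arbitrary $f(u)$ and $\mu(u)$.

## 5 Conclusion

We have shown that the moduli of static solutions can be made arbitrary functions of light-cone time, subject only to the necessary conservation laws (C1) and (C2). This establishes the light-cone prescription of [1] in a corrected form, in which the wave fields adjust. It also extends the constructions of [5,6,9] to general analytic families of static solutions, supersymmetric or not. The bare substitution always leads to geodesic incompleteness, while the adjusted construction need not.

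Three questions remain open. Our existence theorem gives smooth fields on $M$, but it does not control their growth at infinity or near removed sources, so the regularity of horizons needs separate study. We have not proved that supersymmetry can be retained for general RR backgrounds. Finally, the argument relies on $du$ being null, and says nothing about the timelike version of the prescription.

## Appendix

**Curvature.** Take $e^+=e^{2W}du$, $e^-=\theta$, and a frame on $M$ with $\dot e^a=k^a{}_be^b$. Put $N=\dot A-\frac12dK$ and $W_a=\nabla_aW$. The Levi-Civita connection $\varpi$ of (4) is

$$
\begin{gathered}
\varpi_{+-}=W_ae^a,\qquad \varpi_{-a}=W_ae^+,\qquad \varpi_{ab}=\varpi^M_{ab}-\tfrac12\mathcal F_{ab}\,e^+,\\
\varpi_{+a}=W_ae^-+\big(\tfrac12\mathcal F_{ab}-e^{-2W}k_{ab}\big)e^b-e^{-2W}N_a\,e^+ .
\end{gathered}\tag{21}
$$

The string frame connection has the same form with hatted quantities. Contracting $d\varpi+\varpi\wedge\varpi$ gives $R_{+a}$ and $R_{++}$. Equations (8) and (9) follow from $R_{ui}=e^{2W}R_{+a}e^a_i$ and $R_{uu}=e^{4W}R_{++}$.

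**Proof of the lemma.** Exhaust $M$ by relatively compact open sets $\Omega_j$, with $\bar\Omega_j\subset\Omega_{j+1}$, such that no component of $M\setminus\bar\Omega_j$ is relatively compact. Since $\Lambda$ is contractible, the bundle is smoothly isomorphic to one pulled back from $M$.

*Step 1: solution on $\Lambda\times\Omega_j$.* Embed a neighbourhood of $\bar\Omega_j$ in a closed connected manifold $\hat M$, by doubling a larger smooth domain. Extend $L$ to a smooth family $\hat L_s$ on $\hat M$ with scalar elliptic leading part. Choose a smooth function $\rho\ge0$ that vanishes on $\bar\Omega_j$ but not identically.

The operator $\hat L_s\hat L_s^*+\rho$ is elliptic and self-adjoint. An element of its kernel satisfies $\hat L_s^*w=0$ and vanishes on an open set. Aronszajn's unique continuation theorem [20], for second order systems with scalar elliptic leading part, then gives $w=0$. So the operator is invertible, and its inverse depends smoothly on $s$.

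Let $\tau$ be a cutoff supported in the chosen neighbourhood and equal to one near $\bar\Omega_j$. Put

$$
R_j=\tau\,\hat L^*(\hat L\hat L^*+\rho)^{-1}\tau .
$$

This is a continuous operator on smooth sections over $\Lambda\times M$, and $LR_jf=f$ on $\Lambda\times\Omega_j$. No analyticity has been used so far.

*Step 2: approximation.* Let $\mathcal N_j$ be the space of smooth sections over $\Lambda\times M$ with $Lw=0$ on $\Lambda\times\Omega_j$. We claim that every element of $\mathcal N_{j+1}$ is a limit of elements of $\mathcal N_{j+2}$ in $C^\infty(\Lambda\times\Omega_j)$.

Let $\mu$ be a distribution with compact support in $\Lambda\times\Omega_j$ that annihilates $\mathcal N_{j+2}$. Put $\nu=\mu\circ R_{j+2}$, which also has compact support. For any $w$ we have $R_{j+2}Lw-w\in\mathcal N_{j+2}$, so $\nu(Lw)=\mu(w)$. In particular $L^t\nu=0$ outside $\Lambda\times\bar\Omega_j$.

Suppose that the projection of ${\rm supp}\,\nu$ to $M$ meets a component $U$ of $M\setminus\bar\Omega_j$. The projection is compact, so it is not all of $U$. There is then a small open coordinate ball in $U$, disjoint from the projection, whose boundary $\Sigma$ touches it.

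The hypersurface $\Lambda\times\Sigma$ is non-characteristic, and $\nu$ vanishes on one side of it. By Holmgren's theorem [21], a distributional solution of an analytic system that vanishes on one side of a non-characteristic hypersurface vanishes near that hypersurface. This is a contradiction.

Hence ${\rm supp}\,\nu\subset\Lambda\times\bar\Omega_j$. For $w\in\mathcal N_{j+1}$ it follows that $\mu(w)=\nu(Lw)=0$. The Hahn–Banach theorem now gives the claim.

*Step 3: the limit.* Exhaust $\Lambda$ by compact sets $\Lambda_j$. Suppose that $w_{j+1}$ solves $Lw=f$ on $\Lambda\times\Omega_{j+1}$. Then $R_{j+2}f-w_{j+1}\in\mathcal N_{j+1}$. By Step 2 we can subtract an element of $\mathcal N_{j+2}$ from $R_{j+2}f$ to obtain a solution $w_{j+2}$ on $\Lambda\times\Omega_{j+2}$ with

$$
\|w_{j+2}-w_{j+1}\|_{C^j(\Lambda_j\times\bar\Omega_{j-1})}<2^{-j}.
$$

The sequence converges in $C^\infty$ to a solution on $\Lambda\times M$. ∎

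**Eleven dimensions.** Here $M$ has dimension nine, and the equations are

$$
dF=0,\qquad d\star F=-\tfrac12F\wedge F,\qquad R_{MN}=\tfrac12\langle\iota_MF,\iota_NF\rangle-\tfrac16|F|^2g_{MN}.
$$

Expand $F$ as in (4), and expand $\star F$ in the same way with components $\tilde B,\tilde E,\tilde G$. The static equations include

$$
\tilde E=-e^{2W}*B,\qquad dB=dE=0,\qquad d\tilde E=-B\wedge E .
$$

The calculation of section 2 gives, at weight one,

$$
\begin{gathered}
dG=\dot B-\mathcal F\wedge E,\qquad d\tilde G=\dot{\tilde B}-\mathcal F\wedge\tilde E+B\wedge G,\\
dT=E\wedge\tilde G-G\wedge\tilde E-2e^{2W}*P,
\end{gathered}\tag{22}
$$

together with $\tilde G=-*G$ and $T=e^{4W}*\mathcal F$. Equations (22) are preserved by the shifts

$$
\begin{gathered}
A\to A+\alpha,\qquad G\to G+dc-\alpha\wedge E,\\
\tilde G\to\tilde G+d\tilde c+B\wedge c-\alpha\wedge\tilde E,\qquad T\to T+d\beta+E\wedge\tilde c-c\wedge\tilde E,
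\end{gathered}
$$

which replace (13). The two duality relations again define an involution $J$, and the construction in the proof of Theorem 1 applies without change. A lift therefore exists if and only if the conservation equations (22), with $\mathcal F=0$ and without the duality relations, have a smooth solution $(G,\tilde G,T)$.
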